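# The two-weight theorem for positive dyadic operators by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lacey–Sawyer–Uriarte-Tuero testing characterization of positive dyadic operators from $L^p(\sigma)$ to $L^q(\omega)$, for $1<p\le q<\infty$. The strong-type bound follows from two telescoping sums and the inequalities of Hölder, Minkowski and Doob. It uses no stopping cubes, Carleson embedding or Bellman function. We also prove the weak-type characterization and, for $p<q$, the characterizations by global testing. All constants are explicit and independent of the dimension.

## 1. The theorem

Let $\sigma,\omega$ be locally finite Borel measures on $\mathbb R^d$. Let $\tau_Q\ge0$ be indexed by the dyadic cubes, and put $k_Q=\tau_Q/|Q|$. For a measure $\mu$ and a dyadic cube $R$, define
$$
T\mu=\sum_Q k_Q\,\mu(Q)\mathbf 1_Q,\qquad
T_R\mu=\sum_{Q\subseteq R}k_Q\,\mu(Q)\mathbf 1_Q,\qquad
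T^R\mu=\mu(R)\sum_{Q\supseteq R}k_Q\mathbf 1_Q .
$$
In the notation of [LSU], the last two functions are $T_R^{\rm in}(\mathbf 1_R\mu)$ and $T_R^{\rm out}(\mathbf 1_R\mu)$.

Let $N,W\in[0,\infty]$ be the least constants such that, for all $f\ge0$,
$$
\|T(f\sigma)\|_{L^q(\omega)}\le N\|f\|_{L^p(\sigma)},\qquad
\sup_{s>0}\,s\,\omega\{T(f\sigma)>s\}^{1/q}\le W\|f\|_{L^p(\sigma)} .
$$
The *local testing constants* $A,B$ are the least constants such that, for all $R$,
$$
\|T_R\sigma\|_{L^q(\omega)}\le A\,\sigma(R)^{1/p},\qquad
\|T_R\omega\|_{L^{p'}(\sigma)}\le B\,\omega(R)^{1/q'} .
$$
The *global testing constants* $A^{\rm out},B^{\rm out}$ are defined in the same way, with $T^R$ in place of $T_R$.

**Theorem.** *Let $1<p\le q<\infty$.*

**(a)** *Strong type:* $\ \max(A,B)\le N\le p'q\,(A+B)$.

**(b)** *Weak type:* $\ B/q'\le W\le 2p'q\,B$.

**(c)** *Global testing: if $\delta:=\frac1p-\frac1q>0$, then $A\le A^{\rm out}/\delta$ and $B\le B^{\rm out}/\delta$. Moreover,*
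$$
\max(A^{\rm out},B^{\rm out})\le N\le \frac{p'q}{\delta}\,(A^{\rm out}+B^{\rm out}),
\qquad
\frac{B^{\rm out}}{q'}\le W\le\frac{2p'q}{\delta}\,B^{\rm out}.
$$

These statements contain all four equivalences in the strong-type and weak-type theorems of [LSU].

### Earlier proofs

Testing conditions originate with Sawyer [S1, S2]. Nazarov, Treil and Volberg [NTV] proved $N\simeq A+B$ for $p=q=2$ with a Bellman function.

The general theorem is due to Lacey, Sawyer and Uriarte-Tuero [LSU], who credit the global conditions to Gabidzashvili and Kokilashvili. They prove the weak-type statements by good-$\lambda$ arguments. For the strong type they add Whitney decompositions, principal cubes and a combinatorial counting lemma.

The simplest earlier proofs of $N\simeq A+B$ that I know are the following two.

- **Treil [T]**, written for $p=q$. The cubes are split into two classes by comparing the averages of $f$ and of the dual function $g$. In each class one constructs stopping cubes and checks their packing condition. Each resulting integral is split in two, one function is replaced by its averages, and the Carleson embedding theorem is applied.
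- **Hytönen [H, §6]**, see also [HHL, §3]. Stopping families for $f$ and $g$ are constructed in parallel, and the sum is reorganized over pairs of stopping cubes. The functions are replaced by versions adapted to each stopping cube, whose norms are summed by Carleson embedding.

These are also the arguments adapted in the 2026 papers [Z, §5] and [GL, §3].

### What is new, and what is borrowed

The contribution is the proof, together with the constants it gives. The two proofs above rely on the maximal inequality through Carleson embedding. We keep the maximal inequality and replace the rest by the four displays (4)–(7) of Section 3. No cubes are selected anywhere in the proof of (a).

Telescoping the running maxima of the averages is not a new device. Hänninen and Verbitsky [HV, §3.4 and Proposition 2.3] use it, in the range $1<q<p$, to show that boundedness of $T$ is equivalent to two-weight bounds for a pair of maximal operators. Our first step (4) is a reduction of the same kind. To reach the testing theorem from their formulation, one would still need Sawyer's two-weight maximal theorem [S1] and a verification of its hypothesis. Here a second telescoping sum, of $p$-th powers, finishes the proof in the two lines (5) and (6).

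Part (b) comes from the same inequality (4), with no good-$\lambda$ argument. Part (c) is a direct comparison of the testing constants, whereas [LSU] compares them through the weak-type inequality.

None of the cited results is used below.

## 2. Preliminaries

### Symmetry

For $f,g\ge0$,
$$
\int T(f\sigma)\,g\,d\omega=\sum_Qk_Q\int_Qf\,d\sigma\int_Qg\,d\omega=\int f\,T(g\omega)\,d\sigma .
$$
The exchange $(\sigma,p,f)\leftrightarrow(\omega,q',g)$ therefore preserves $N$. It also preserves $\delta=\frac1p+\frac1{q'}-1$, and hence the hypothesis $p\le q$. It swaps $A$ with $B$ and $A^{\rm out}$ with $B^{\rm out}$.

### The lower bounds

These are standard. Both $T_R\mu$ and $T^R\mu$ are at most $T(\mathbf 1_R\mu)$. Thus $A,A^{\rm out}\le N$, and by symmetry $B,B^{\rm out}\le N$.

If $f\ge0$ and $\|f\|_{L^p(\sigma)}\le1$, then
$$
\int f\,T(\mathbf 1_R\omega)\,d\sigma=\int_RT(f\sigma)\,d\omega
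\le\int_0^\infty\min\{\omega(R),W^qs^{-q}\}\,ds=q'W\omega(R)^{1/q'} .
$$
Hence $B,B^{\rm out}\le q'W$. This proves all the lower bounds for $N$ and $W$.

### Reduction to finitely many cubes

Setting $k_Q=0$ outside a finite family $\mathcal F$ does not increase any testing constant. By monotone convergence, it suffices to prove the remaining inequalities for these truncations. From now on, all sums and maxima run over cubes of $\mathcal F$.

### Telescoping

Let $\hat Q$ be the smallest cube of $\mathcal F$ strictly containing $Q$. For numbers $(u_Q)_{Q\in\mathcal F}$ put
$$
\Delta u_Q=u_Q-u_{\hat Q},
$$
with $u_{\hat Q}=0$ if there is no such cube.

Call $u$ *increasing* if $u_Q\ge u_R\ge0$ whenever $Q\subseteq R$. For such $u$ we have $\Delta u\ge0$ and
$$
u_Q=\sum_{R\supseteq Q}\Delta u_R,\qquad\qquad
\max_Q u_Q\mathbf 1_Q=\sum_R\Delta u_R\,\mathbf 1_R. \tag{1}
$$
The first identity is a telescoping sum. The second is the first, applied to the smallest cube containing a given point. Products and positive powers of increasing families are increasing.

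Fix nonnegative $f\in L^p(\sigma)$ and $g\in L^{q'}(\omega)$. Write $\langle f\rangle^\sigma_Q=\sigma(Q)^{-1}\int_Qf\,d\sigma$, interpreted as $0$ if $\sigma(Q)=0$, and similarly for $g$. Define
$$
a_Q=\max_{R\supseteq Q}\langle f\rangle_R^\sigma,\qquad
b_Q=\max_{R\supseteq Q}\langle g\rangle_R^\omega,\qquad
F=\max_Qa_Q\mathbf 1_Q,\qquad G=\max_Qb_Q\mathbf 1_Q .
$$
The families $a,b$ are increasing, and $F,G$ are the maximal functions of $f,g$ over $\mathcal F$. By (1),
$$
\sum_R\Delta(a^p)_R\,\sigma(R)=\|F\|_{L^p(\sigma)}^p,\qquad\qquad \sum_R\Delta b_R\,\mathbf 1_R=G. \tag{2}
$$

### Doob's inequality

We use the classical bounds
$$
\|F\|_{L^p(\sigma)}\le p'\|f\|_{L^p(\sigma)},\qquad \|G\|_{L^{q'}(\omega)}\le q\,\|g\|_{L^{q'}(\omega)}. \tag{3}
$$
For completeness, here is a standard proof in our notation. For $x\ge y\ge0$ we have $x^p-y^p\le x\int_y^x pt^{p-2}\,dt=p'x(x^{p-1}-y^{p-1})$. Also, $a_R=\langle f\rangle_R^\sigma$ whenever $\Delta a_R\neq0$. So (2), (1) and Hölder's inequality give
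$$
\|F\|_{L^p(\sigma)}^p\le p'\sum_R\Delta(a^{p-1})_R\int_Rf\,d\sigma
=p'\int F^{p-1}f\,d\sigma\le p'\|F\|_{L^p(\sigma)}^{p-1}\|f\|_{L^p(\sigma)} .
$$
The norm of $F$ is finite because $\mathcal F$ is finite, so the first bound follows. The second is symmetric.

## 3. Proof of (a): the strong type

Put $\lambda_Q=k_Q\,\sigma(Q)\,\omega(Q)$ and
$$
L_R=\sum_{Q\subseteq R}\lambda_Q=\int_RT_R\sigma\,d\omega=\int_RT_R\omega\,d\sigma .
$$

**Step 1: telescope $ab$.** We have $\Delta(ab)_R=a_R\Delta b_R+b_{\hat R}\Delta a_R$ and $b_{\hat R}\le b_R$. Using (1) and changing the order of summation,
$$
\int T(f\sigma)\,g\,d\omega\le\sum_Q\lambda_Qa_Qb_Q=\sum_RL_R\,\Delta(ab)_R
\le\underbrace{\sum_RL_R\,a_R\,\Delta b_R}_{\rm I}+\underbrace{\sum_RL_R\,b_R\,\Delta a_R}_{\rm II}. \tag{4}
$$

**Step 2: telescope $a^p$.** If $R\subseteq S$, then $T_R\sigma\le T_S\sigma$. Hence, for every $R$,
$$
(a_R\,T_R\sigma)^p=\sum_{S\supseteq R}\Delta(a^p)_S\,(T_R\sigma)^p\le\sum_S\Delta(a^p)_S\,(T_S\sigma)^p=:H^p. \tag{5}
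$$
The function $H\ge0$ does not depend on $R$. Since $q/p\ge1$, the triangle inequality in $L^{q/p}(\omega)$, the testing condition and (2) give
$$
\|H\|_{L^q(\omega)}^p\le\sum_S\Delta(a^p)_S\,\|T_S\sigma\|_{L^q(\omega)}^p
\le A^p\sum_S\Delta(a^p)_S\,\sigma(S)=A^p\|F\|_{L^p(\sigma)}^p. \tag{6}
$$

**Step 3: apply Hölder's inequality.** By (5), (2) and (6),
$$
{\rm I}=\sum_R\Delta b_R\int_Ra_R\,T_R\sigma\,d\omega\le\int HG\,d\omega\le A\,\|F\|_{L^p(\sigma)}\|G\|_{L^{q'}(\omega)}. \tag{7}
$$
By symmetry,
$$
{\rm II}\le B\,\|F\|_{L^p(\sigma)}\|G\|_{L^{q'}(\omega)}. \tag{8}
$$
Insert (7) and (8) into (4) and apply (3). By duality, $N\le p'q\,(A+B)$. $\qquad\blacksquare$

## 4. Proof of (b): the weak type

Fix $s>0$ and take $g=\mathbf 1_E$, where $E=\{T(f\sigma)>s\}$. This set is bounded, so $\omega(E)<\infty$. By (4),
$$
s\,\omega(E)\le{\rm I}+{\rm II}.
$$
Estimate (8) involves only $B$. Together with (3), it gives
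$$
{\rm II}\le qB\,\|F\|_{L^p(\sigma)}\,\omega(E)^{1/q'}.
$$
We show that ${\rm I}$ obeys the same bound.

For $0<t<1$ let $\mathcal R_t=\{R\in\mathcal F: b_{\hat R}\le t<b_R\}$. These are the maximal cubes of $\mathcal F$ with $\langle\mathbf 1_E\rangle_R^\omega>t$. They are pairwise disjoint, and $a_R\le F$ on $R$, so
$$
\sum_{R\in\mathcal R_t}\omega(R)\le\frac{\omega(E)}t,\qquad\qquad
\sum_{R\in\mathcal R_t}a_R^p\,\sigma(R)\le\|F\|_{L^p(\sigma)}^p .
$$
By Hölder's inequality and testing, $L_R=\int_RT_R\omega\,d\sigma\le B\,\sigma(R)^{1/p}\omega(R)^{1/q'}$. Hölder's inequality for sums, together with $\|\cdot\|_{\ell^{p'}}\le\|\cdot\|_{\ell^{q'}}$, now yields
$$
\sum_{R\in\mathcal R_t}L_R\,a_R\le B\,\|F\|_{L^p(\sigma)}\Big(\frac{\omega(E)}{t}\Big)^{1/q'} .
$$
Since $0\le b\le1$, the set of $t\in(0,1)$ with $R\in\mathcal R_t$ has length $\Delta b_R$. As $\int_0^1t^{-1/q'}dt=q$, we get
$$
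{\rm I}=\int_0^1\sum_{R\in\mathcal R_t}L_R\,a_R\,dt\le qB\,\|F\|_{L^p(\sigma)}\,\omega(E)^{1/q'} .
$$
Adding the two bounds and using (3), we obtain $s\,\omega(E)^{1/q}\le2p'qB\,\|f\|_{L^p(\sigma)}$. $\qquad\blacksquare$

## 5. Proof of (c): global testing

By (a), (b) and symmetry, it remains to prove $A\le A^{\rm out}/\delta$. Fix a dyadic cube $R$ and write
$$
T_R\sigma=\int_0^{\sigma(R)}K_t\,dt,\qquad
K_t=\sum_{Q\in\mathcal F_t}k_Q\mathbf 1_Q,\qquad
\mathcal F_t=\{Q\in\mathcal F:\ Q\subseteq R,\ \sigma(Q)>t\}.
$$
Let $\mathcal P_t$ be the set of minimal cubes of $\mathcal F_t$. They are disjoint subsets of $R$, each of $\sigma$-measure greater than $t$. Hence $\#\mathcal P_t\le\sigma(R)/t$.

Suppose $K_t(x)>0$. The smallest cube of $\mathcal F_t$ containing $x$ contains some $P\in\mathcal P_t$. Then every cube of $\mathcal F_t$ containing $x$ contains $P$, so $K_t(x)\le T^P\sigma(x)/\sigma(P)$. Consequently,
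$$
\|K_t\|_{L^q(\omega)}^q\le\sum_{P\in\mathcal P_t}\frac{\|T^P\sigma\|_{L^q(\omega)}^q}{\sigma(P)^q}
\le\sum_{P\in\mathcal P_t}\big(A^{\rm out}\sigma(P)^{-1/p'}\big)^q
\le\frac{\sigma(R)}t\,\big(A^{\rm out}\,t^{-1/p'}\big)^q .
$$
Since $\frac1q+\frac1{p'}=1-\delta$ and $\delta>0$, Minkowski's integral inequality gives
$$
\|T_R\sigma\|_{L^q(\omega)}\le A^{\rm out}\sigma(R)^{1/q}\int_0^{\sigma(R)}t^{\delta-1}\,dt=\frac{A^{\rm out}}{\delta}\,\sigma(R)^{1/p}.
$$
This completes the proof of the Theorem. $\qquad\blacksquare$

## 6. Two remarks

**Generality.** The only geometric fact used is that two dyadic cubes are nested or disjoint. The Theorem therefore holds, with the same constants, for any countable family of measurable sets with this property on which $\sigma$ and $\omega$ are finite.

**The range $1<q<p$.** In the estimate of ${\rm I}$ in Section 3, the hypothesis $p\le q$ enters only in (6). If $q<p$, put
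$$
\frac1r=\frac1q-\frac1p,\qquad \Phi=\sup_{S:\,\sigma(S)>0}\ \sigma(S)^{-1/q}\,\|T_S\sigma\|_{L^q(\omega)}\mathbf 1_S,
$$
and use the exponent $q$ instead of $p$ in (5). Then (6) is replaced by
$$
\|H\|_{L^q(\omega)}^q=\sum_S\Delta(a^q)_S\,\|T_S\sigma\|_{L^q(\omega)}^q\le\int F^q\Phi^q\,d\sigma\le\|F\|_{L^p(\sigma)}^q\|\Phi\|_{L^r(\sigma)}^q .
$$
Hence $N\le p'q\,\big(\|\Phi\|_{L^r(\sigma)}+\|\Phi^*\|_{L^r(\omega)}\big)$, where $\Phi^*$ is defined symmetrically. This recovers the sufficiency of the abstract Wolff potential conditions of [HHL].
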